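\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Smallest Families with the Universal Transversal Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a set of $n$ points. A family of $k$-subsets of $\Omega$ has the $k$-universal transversal property if it contains a transversal for every partition of $\Omega$ into $k$ parts. Sterboul asked in 1973 for the least size $f(n,k)$ of such a family. The exact answer is known for $k\le3$, and an asymptotic answer for larger fixed $k$. We determine $f(n,k)$ exactly, for every fixed $k$ and all large $n$, as the optimum of an explicit system of inequalities and congruences. In particular, the classical lower bound $\frac{2}{n-k+2}\binom nk$ is attained whenever divisibility permits, and $f(n,4)=\lceil\frac n4\lceil(n-1)(n-3)/3\rceil\rceil$ for all large $n$. We give an application to regular transformation semigroups, and close with some problems.
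\end{abstract}

\section{Introduction}

Let $\Omega$ be a set of cardinality $n$. A family $H$ of $k$-subsets of $\Omega$ has the \emph{$k$-universal transversal property}, or \emph{$k$-ut}, if every partition of $\Omega$ into $k$ non-empty parts has a transversal in $H$. Thus a permutation group has $k$-ut in the sense of \cite{ac,abc} when each of its orbits on $k$-sets does. Denote by $f(n,k)$ the least size of a family with $k$-ut. It has long been known that
\begin{equation}\label{lower}
f(n,k)\ge\frac{2}{n-k+2}\binom nk .
\end{equation}

We prove three theorems. The first says when this bound is attained.

\begin{theorem}\label{exact}
Let $k\ge3$, and let $n$ be sufficiently large in terms of $k$. The following are equivalent:
\begin{enumerate}
\item equality holds in \eqref{lower};
\item $n-k+2$ divides $2\binom{n-i}{k-i}$ for $0\le i\le k-3$.
\end{enumerate}
\end{theorem}

Condition (b) holds, for instance, if $n\equiv k-1$ modulo $\mathrm{lcm}(1,\ldots,k)$. The second theorem covers all large $n$.

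\begin{theorem}\label{general}
Let $k\ge3$, and let $n$ be sufficiently large in terms of $k$. Then $\binom k2f(n,k)$ is the least value of $\sum_Rd(R)$ over all integer functions $d$ on the $(k-2)$-subsets $R$ of $\Omega$ such that $d(R)\ge n-k+1$ for all $R$, and
\begin{equation}\label{cong}
\sum_{R\supseteq I}d(R)\equiv0 \pmod{\tbinom{k-|I|}{2}}\qquad\text{whenever } I\subseteq\Omega,\ |I|\le k-3 .
\end{equation}
Consequently $f(n,k)=\frac{2}{n-k+2}\binom nk+O(n^{k-3})$.
\end{theorem}

\begin{theorem}\label{four}
For all sufficiently large $n$,
\[
f(n,4)=\left\lceil\frac n4\left\lceil\frac{(n-1)(n-3)}{3}\right\rceil\right\rceil .
\]
\end{theorem}

For $k\ge5$ and $n$ failing (b), we have not reduced the minimum in Theorem~\ref{general} to a closed formula. The threshold for $n$ is very large, because the proofs use Keevash's decomposition theorem \cite{k2}.

The problem of finding $f(n,k)$ was raised independently by Sterboul \cite{st}, by Arocha, Bracho and Neumann-Lara \cite{abn}, who call these families \emph{tight}, and by Voloshin \cite{vo}. A graph is tight when it is connected, so $f(n,2)=n-1$. The value $f(n,3)=\lceil n(n-2)/3\rceil$ was established by Diao, Liu, Rautenbach and Zhao \cite{dlrz} and by Arocha and Tey \cite{at}. The closest earlier result for larger $k$ is that of Bujt\'as and Tuza \cite{bt}, who proved that \eqref{lower} is asymptotically sharp for $k=o(n^{1/3})$; see also \cite{bt2}. They also showed that finding $f(n,n-2)$ is equivalent to the Tur\'an problem for graphs of girth five, so some restriction on the size of $k$ is to be expected. As far as we know, the exact value for large $n$ was open for every fixed $k\ge4$.

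Our reduction to connectivity has a parallel in the work of Ara\'ujo, Bentz and Cameron \cite{abc} on groups with the ordered $k$-ut property. They use partitions with $k-2$ singleton parts to turn the transversal condition into a connectivity condition on the remaining points, namely the primitivity of a stabiliser. Further arguments, such as counting in Paley tournaments, then show for most of the surviving groups that the other partitions cause no trouble. For an arbitrary family the connectivity condition makes sense without a group, and it is also the known source of \eqref{lower}. We show that here too the other partitions cost nothing, and that the connectivity condition can be met with no waste.

Several tools are borrowed. Families defined by a linear congruence appear already in \cite{abn,bt}. Lemma~\ref{prime} uses the polynomial method for restricted sums \cite{anr,alon}. The plan of setting aside a reserve, building an approximate structure and then covering the leftover from the reserve is taken from design theory \cite{k2,gklo}.

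Section~\ref{s2} reduces the problem to connectivity. Section~\ref{s3} constructs families that meet the connectivity condition with prescribed degrees. Section~\ref{s4} deduces the theorems above and interprets $f(n,k)$ in terms of regular semigroups. Section~\ref{s5} lists some problems.

\section{The $k$-ut property for families of sets}\label{s2}

Throughout, $k\ge3$ is fixed and $n$ is large. Constants implied by $O(\cdot)$ depend only on $k$. We write $S+x$ and $S-x$ for adding and removing a point. Families may have repeated members; this does not change $f(n,k)$.

\subsection{Links}

We call a $(k-1)$-subset of $\Omega$ a \emph{face}, and a $(k-2)$-subset a \emph{hinge}. The \emph{link} of a hinge $R$ in a family $H$ is the multigraph on $\Omega\setminus R$ with an edge $e\setminus R$ for each $e\in H$ containing $R$. Its number of edges is denoted by $d_H(R)$. More generally, for an integer function $z$ on $k$-sets we put $d_z(R)=\sum_{e\supset R}z(e)$.

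\begin{prop}\label{links}
A family $H$ has $k$-ut if and only if all its links are connected and it contains a transversal for every $k$-partition with at least three non-singleton parts.
\end{prop}

\begin{proof}
A $k$-partition with at most two non-singleton parts consists of the points of a hinge $R$, as singletons, and a $2$-partition of $\Omega\setminus R$. Its transversals in $H$ correspond to the edges of the link of $R$ that cross this $2$-partition.
\end{proof}

Hence $k$-ut implies $d_H(R)\ge n-k+1$ for every $R$, and summing over $R$ gives \eqref{lower}.

\subsection{Sets with sum zero}

For a vector $a=(a_1,\ldots,a_{k-1})$ of non-negative integers, let $|a|=\sum a_i$ and
\[
N(a)=\sum_{0\le b\le a}(-1)^{|b|}\frac{|b|!}{b_1!\cdots b_{k-1}!}.
\]

\begin{lemma}\label{lyndon}
If at least two entries of $a$ are positive, then $1\le|N(a)|\le k^{|a|}$.
\end{lemma}

\begin{proof}
Every word over $\{1,\ldots,k-1\}$ is uniquely a non-increasing product of Lyndon words \cite[Chapter~5]{lo}. So $(1-\sum x_i)^{-1}=\prod_w(1-x^w)^{-1}$, where $w$ runs over the Lyndon words and $x^w$ records the letters of $w$. Therefore
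\[
\sum_a(-1)^{|a|}N(a)x^a=\frac1{1-\sum x_i}\prod_i\frac1{1+x_i}=\prod_i\frac1{1-x_i^2}\prod_{|w|\ge2}\frac1{1-x^w}.
\]
The coefficients on the right are non-negative, and at most those of $(1-\sum x_i)^{-1}$. The coefficient of $x^a$ is positive, since $1^{a_1}2^{a_2}\cdots(k-1)^{a_{k-1}}$ is a Lyndon word of length at least $2$.
\end{proof}

Put $\lambda=\lceil\log n\rceil$.

\begin{lemma}\label{prime}
There is a prime $p$ with $n<p\le n+n^{2/3}$ and the following property. Let $P_1,\ldots,P_{k-1}$ be non-empty subsets of $\F_p$, each of size at most $\lambda^3$, at least two of which are not singletons. Then there are $x_i\in P_i$ such that $-(x_1+\cdots+x_{k-1})\notin P_i\setminus\{x_i\}$ for every $i$.
\end{lemma}

\begin{proof}
There are at most $\lambda^{3k}$ possible vectors $a=(|P_i|-1)_i$. By Lemma~\ref{lyndon}, each $N(a)$ has at most $k\lambda^3$ prime factors. The given interval contains $(1+o(1))n^{2/3}/\log n$ primes \cite{ing}, so we can choose $p$ dividing none of these numbers.

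Let $f_i(t)=\prod_{y\in P_i}(t-y)$ and $g_i(t,x)=(f_i(t)-f_i(x))/(t-x)$. If $x\in P_i$, then $g_i(t,x)=\prod_{y\in P_i\setminus\{x\}}(t-y)$. Consider the polynomial
\[
F(x_1,\ldots,x_{k-1})=\prod_i g_i(t,x_i),\qquad\text{where } t=-(x_1+\cdots+x_{k-1}).
\]
It has degree at most $|a|$, and its part of degree $|a|$ is $\prod_i\sum_{b_i=0}^{a_i}t^{b_i}x_i^{a_i-b_i}$. So the coefficient of $x^a$ in $F$ is $N(a)$, which is non-zero in $\F_p$. Since $|P_i|>a_i$ for all $i$, the Combinatorial Nullstellensatz \cite{alon} gives a point of $P_1\times\cdots\times P_{k-1}$ at which $F$ does not vanish.
\end{proof}

Fix this prime and identify $\Omega$ with a subset of $\F_p$. Let $Z$ be the family of $k$-subsets of $\Omega$ with sum zero. Each face lies in at most one member of $Z$; call it \emph{bare} if it lies in none. A face $S$ is bare exactly when $-\sum S\in S\cup(\F_p\setminus\Omega)$. Hence each hinge lies in at most $n^{2/3}+k$ bare faces.

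\subsection{Partitions with three non-singleton parts}

We now deal with the second condition of Proposition~\ref{links}, without creating a cycle in any link.

\begin{prop}\label{scaffold}
There are a family $H_0\supseteq Z$ and a subfamily $Z'\subseteq Z$ such that:
\begin{enumerate}
\item every link of $H_0$ is a forest;
\item $H_0$ contains a transversal for every $k$-partition with at least three non-singleton parts;
\item no face of a member of $Z'$ lies in another member of $H_0$;
\item for each hinge, all but $o(n)$ of the faces containing it lie in members of $Z'$.
\end{enumerate}
\end{prop}

\begin{proof}
Give each bare face $\lambda^5$ \emph{trials}, all active. Give each other face one trial, active with probability $1/\lambda$. An active trial at $S$ picks $y\in\Omega\setminus S$ uniformly and \emph{proposes} $S+y$. All these choices are independent. Run the trials in a fixed order. A member of $Z$ is \emph{spoiled} once it contains a face of a proposed set. The proposal $S+y$ is \emph{accepted} if it is not in $Z$ and each of its faces containing $y$ lies in a member of $Z$ not spoiled earlier. Let $H_0$ consist of $Z$ and the accepted sets, and let $Z'$ consist of the members of $Z$ that are never spoiled. Then (c) holds.

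The links of $Z$ are matchings. Suppose that $S+y=R+u+v$ is accepted. One of the faces $R+u$ and $R+v$, say the first, contains $y$, and so lies in an unspoiled $e\in Z$. The component of $u$ in the current link of $R$ is then the single edge $e\setminus R$, which does not contain $v$. So no cycle is created, and (a) holds.

Fix a hinge $R$. The members of $Z$ containing $R$ have at most $kn$ faces in all, none of them bare. For any hinge, the expected number of active trials at faces containing it is at most $2n/\lambda$. Hence a given face that is not bare lies in $O(1/\lambda)$ proposals on average, and $O(n/\lambda)$ proposals are expected to contain one of our $kn$ faces. Each proposal spoils at most $k$ members of $Z$. By Chernoff's bound there is a constant $C$ such that the following event $\mathcal E$ has probability $1-o(1)$: each hinge lies in at most $Cn/\lambda$ spoiled members of $Z$. This event implies (d). As long as these bounds hold, all but $o(n)$ choices of $y$ in an active trial are accepted.

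For (b), consider a partition with $|P_1|\le\cdots\le|P_k|$ and $|P_{k-2}|\ge2$ which has no transversal in $Z$. Suppose that $q$ faces are transversals for $P_1,\ldots,P_{k-1}$, and that $\beta$ of them are bare. Since $|P_k|\ge n/k$, an active trial at such a face yields an accepted transversal for the partition with conditional probability at least $1/(2k)$, while the bounds in $\mathcal E$ hold. So the probability that $\mathcal E$ occurs and $H_0$ has no transversal is at most
\begin{equation}\label{fail}
\exp\bigl(-(\beta\lambda^5+(q-\beta)/\lambda)/(2k)\bigr).
\end{equation}
It remains to show that these probabilities have sum $o(1)$.

Suppose first that $|P_{k-1}|\le\lambda^3$. Lemma~\ref{prime} gives a transversal $S$ for $P_1,\ldots,P_{k-1}$ such that $-\sum S$ lies in $S$, in $P_k$, or outside $\Omega$. It cannot lie in $P_k$, as $Z$ contains no transversal. So $S$ is bare and $\beta\ge1$. There are only $\exp(O(\lambda^4))$ such partitions, so their total contribution is $o(1)$.

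Now suppose that $|P_{k-1}|>\lambda^3$. Put $W=P_1\cup\cdots\cup P_{k-2}$ and $w=|W|$. Given $P_1,\ldots,P_{k-2}$, fix two transversals $R,R'$ for these parts differing in one point, and let $d=\sum R-\sum R'\ne0$. For $x\in P_{k-1}$ put $u=-\sum R-x$, so that $x+d=-\sum R'-u$. Then $u\in P_{k-1}$ unless $R+x$ is bare or $u\in W$. If $u\in P_{k-1}$, then $x+d\in P_{k-1}$ unless $R'+u$ is bare or $x+d\in W$. Hence at most $2w+\beta$ points $x\in P_{k-1}$ have $x+d\notin P_{k-1}$, and $P_{k-1}$ is a union of at most $2w+\beta$ arithmetic progressions with difference $d$. The number of partitions with given $w$ and $\beta$ is therefore at most
\[
(kn)^w(p^2+1)^{2w+\beta}=\exp(O((w+\beta)\lambda)).
\]
Since $q\ge\lambda^3w/k$, the bound \eqref{fail} is at most $\exp(-(w+\beta)\lambda^2/(2k^2))$. Summing over $w\ge1$ and $\beta\ge0$ again gives $o(1)$.
\end{proof}

\section{Families with connected links of prescribed size}\label{s3}

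The aim of this section is to prove the following theorem.

\begin{theorem}\label{main}
Let $n$ be large, and let $z$ be an integer function on the $k$-subsets of $\Omega$, with negative values allowed, such that
\[
n-k+1\le d_z(R)\le n-k+1+k!
\]
for every hinge $R$. Then there is a family $H$ with $k$-ut such that $d_H=d_z$.
\end{theorem}

By Propositions~\ref{links} and~\ref{scaffold}, it is enough to extend $H_0$ to a family with connected links and $d_H=d_z$. We first create many small components in each link and keep them in reserve. We use a few of them to join up all the other components, and then attach the rest in a single application of Keevash's theorem.

\subsection{Flags and marked faces}

A \emph{flag} is a pair $(S,x)$, where $S$ is a face and $x\in S$; it stands for the vertex $x$ in the link of $S-x$. For each pair $\{x,y\}$ in a $k$-set $e$, the set $e$ contributes to the link of $e-x-y$ an edge joining the flags $(e-y,x)$ and $(e-x,y)$. We call these $\binom k2$ edges the \emph{strands} of $e$. They lie in different links, and each flag of each face of $e$ is on exactly one of them.

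A \emph{marked face} is a pair $(S,\tau)$ with $\tau\subseteq S$; the flags $(S,x)$ with $x\in\tau$ are its \emph{marked flags}. A \emph{template} is a set of marked faces of $\{1,\ldots,k\}$ with distinct underlying faces. An injection $\phi:\{1,\ldots,k\}\to\Omega$ carries a template $A$ to a \emph{copy} $\phi(A)$.

A \emph{request} of length $j$ consists of distinct hinges $T_1,\ldots,T_j$ and subsets $\tau_i\subseteq T_i+\bullet$, where $\bullet$ is a new symbol. Given a set $\M$ of marked faces, a point $y\notin\bigcup T_i$ \emph{meets} the request in $\M$ if replacing $\bullet$ by $y$ turns every $(T_i+\bullet,\tau_i)$ into a member of $\M$.

\begin{theorem}[Keevash]\label{keevash}
There is an integer $h=h(k)\ge2k$ such that, for every $\omega>0$, there is $c>0$ for which the following holds when $n$ is large. Let $\mathcal A$ be a set of templates and $\M$ a set of marked faces of $\Omega$. Suppose that:
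\begin{enumerate}
\item the characteristic vector of $\M$ is an integer combination of copies of members of $\mathcal A$, not necessarily contained in $\M$;
\item the pairs $(A,\phi)$ with $A\in\mathcal A$ and $\phi(A)\subseteq\M$ can be given weights in $[\omega/n,1/(\omega n)]$ so that each member of $\M$ receives total weight between $1-c$ and $1+c$;
\item every request of length at most $h$ is met in $\M$ by at least $\omega n$ points.
\end{enumerate}
Then $\M$ is a disjoint union of copies of members of $\mathcal A$.
\end{theorem}

This is a special case of \cite[Theorem~3.1]{k2}, which is also explained in \cite[Section~4]{k3}. In the notation used there, take $q=k$, $r=k-1$, $\Sigma=S_k$, and let $\Phi$ be the complete $[k]$-complex on $\Omega$. Index a basis $(e_X)$ of $\mathbb Z^D$ by the subsets $X$ of $[k]$. Encode $(S,\tau)$ as the vector whose value is $e_{\psi^{-1}(\tau)}$ at each $\psi\in\Phi_r$ with image $S$, and zero elsewhere. The atoms are then marked faces, and have disjoint supports, so the vector system is elementary. Conditions (a) and (b) are the lattice and regularity hypotheses. Condition (c) gives the extendability hypothesis, with $\omega$ replaced by a fixed power of itself, on embedding one vertex at a time.

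We also need a form of Pippenger's theorem on matchings; compare \cite{ay}.

\begin{theorem}[{\cite[Theorem~1.2]{egj}}]\label{nibble}
Fix $r\ge2$ and $\alpha>0$. Let $\mathcal B$ be an $r$-uniform hypergraph on $n^{O(1)}$ vertices, with all degrees $(\alpha+o(1))n$, in which two vertices lie in at most one edge. Given $n^{O(1)}$ sets of vertices, each of size $O(n)$, there is a matching of $\mathcal B$ which covers all but $o(n)$ vertices of each set.
\end{theorem}

To obtain this form, take $\delta=1/2$ in \cite{egj}, and use the weight function $E\mapsto|E\cap N|$ for each given set $N$ with at least $n^{2/3}$ elements.

\subsection{The reserve}

Let $H$ be a family whose links are forests. Suppose that some components of its links are designated as \emph{tokens}, each with one distinguished flag, its \emph{port}. The other components are \emph{ordinary}. We call $(H,\M)$ a \emph{prepared pair} if $\M$ is a set of marked faces with distinct underlying faces, its marked flags are exactly the ports, and no unmarked flag of a member of $\M$ lies in a token.

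For $\rho,\gamma>0$, say that $\M$ is \emph{$(\rho,\gamma)$-typical} if every request of length $j\le h$, in which exactly $j_0$ of the sets $\tau_i$ are empty, is met by $(2^{j_0}\rho^j\pm\gamma)n$ points.

Let $\ell$ be a large integer. It will be chosen in terms of $k$ at the end; constants implied by $O(\cdot)$ do not depend on it.

\begin{prop}\label{reserve}
There are a prepared pair $(H_1,\M_1)$ with $H_1\supseteq H_0$, a number $\rho<1$ bounded below by a positive constant depending only on $k$, and a set of faces, called \emph{loose}, such that:
\begin{enumerate}
\item $\M_1$ is $(\rho,O(1/\ell))$-typical;
\item each hinge lies in $O(n/\ell)$ loose faces;
\item no flag of a loose face lies in a token, and every ordinary component contains a flag of a loose face.
\end{enumerate}
\end{prop}

\begin{proof}
Call the members of $Z'$ \emph{blocks}. Put $\pi=1/(2^{k-1}+1)$ and $b=2^{k-2}\pi$. Define $\theta\in(0,1)$ by
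\begin{equation}\label{theta}
(1-1/\ell)(1-\theta)=\frac{(k-1)(k-2)}{2k}\,b\theta ,
\end{equation}
and put $\rho=\theta\pi/(2k)$. Both $\theta$ and $\rho$ are bounded below in terms of $k$.

\medskip\noindent\emph{Step 1: labelling the blocks.}
Treat the blocks independently. A block $e$ is \emph{plain} with probability $1-\theta$. Otherwise choose a point $v\in e$ and a sign $\sigma\in\{+,-\}$ uniformly, and call $S=e-v$ an \emph{open} face of sign $\sigma$. Also choose $\tau(S)\subseteq S$, giving probability $\pi$ to each non-empty subset and $2\pi$ to the empty set. Thus a given point of $S$ lies in $\tau(S)$ with probability $b$. For $x\in S$, label the flag $(e-x,v)$ by $\sigma$ if $x\in\tau(S)$, and by $*$ otherwise. The flags of $S$ get no label.

For each remaining strand of $e$ (every strand, if $e$ is plain), choose $i\in\{1,\ldots,\ell\}$ uniformly and label its two ends $2i-1$ and $2i$ in a random order, independently of the other strands. These labels are called \emph{numerical}.

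In a face of a block which is not open, every flag is labelled and at most one label is not numerical. A specified labelling of such a face has probability
\[
\nu=\frac{1-\theta}{(2\ell)^{k-1}},\qquad
\nu_\pm=\frac{\theta b}{2k(2\ell)^{k-2}},\qquad\text{or}\qquad
\nu_*=\frac{\theta(1-b)}{k(2\ell)^{k-2}},
\]
according as it is entirely numerical, includes a sign, or includes $*$. With $m=2\ell-2$, equation \eqref{theta} says that
\begin{equation}\label{balance}
m\nu=(k-1)(k-2)\nu_\pm .
\end{equation}

\medskip\noindent\emph{Step 2: two auxiliary hypergraphs.}
A face is \emph{usable} if it lies in a block, is not open, and has no label $1$ or $2\ell$. A strand is \emph{rising} if its ends are labelled $2i$ and $2i+1$ for some $1\le i<\ell$; there are $m$ such labellings of a strand. A $k$-set $e$ is of
\begin{itemize}
\item \emph{type I} if one of its strands has ends labelled $+$ and $-$, and all the others are rising;
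\item \emph{type II} if, for some $v\in e$, the face $e-v$ lies in a plain block, every flag $(e-x,v)$ with $x\ne v$ is labelled $*$, and all strands of $e$ with no end in $e-v$ are rising.
\end{itemize}
The vertices of $\mathcal B_1$ are the usable faces without a label $*$. Each set of type I gives an edge of $\mathcal B_1$, consisting of its $k$ faces. The vertices of $\mathcal B_2$ are the usable faces with a label $*$. Each set of type II gives an edge of $\mathcal B_2$, consisting of its $k-1$ faces containing $v$. Two faces lie in at most one $k$-set, so in each hypergraph two vertices lie in at most one edge.

Condition on the labelling of the block containing a usable face $S$. By Proposition~\ref{scaffold}(d), for all but $o(n)$ points $y$ the faces of $S+y$ lie in $k$ distinct blocks, and so are labelled independently. The probability that $S+y$ gives an edge through $S$ is then
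\[
\begin{array}{ll}
m^{\binom{k-1}2}\nu_\pm\nu^{k-2}&\text{if $S$ has a sign,}\\[2pt]
(k-1)(k-2)\,m^{\binom{k-1}2-1}\nu_\pm^2\nu^{k-3}&\text{if all labels of $S$ are numerical,}\\[2pt]
(1-\theta)\,m^{\binom{k-2}2}\nu_*^{k-2}&\text{if $S$ has a label $*$.}
\end{array}
\]
The first two values are equal by \eqref{balance}.

Similarly, let $\M_0$ consist of the pairs $(S,\tau(S))$ with $S$ open of sign $+$. Given a request of length $j\le h$, the faces $T_i+y$ lie in distinct blocks for all but $o(n)$ points $y$. Such a point meets the request in $\M_0$ with probability $2^{j_0}\rho^j$.

Each of these counts of points $y$ depends on $O(n)$ blocks. A block affects at most $k$ values of $y$, since it must contain $y$. By McDiarmid's inequality, each count is within $n^{2/3}$ of its mean with probability $1-\exp(-\Omega(n^{1/3}))$. Also, a block has a label $1$ or $2\ell$ with probability $O(1/\ell)$. So, using Chernoff's bound as well, we can fix a labelling such that both $\mathcal B_1$ and $\mathcal B_2$ satisfy the hypotheses of Theorem~\ref{nibble}, the set $\M_0$ is $(\rho,o(1))$-typical, and each hinge lies in $O(n/\ell)$ blocks having a label $1$ or $2\ell$.

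For a hinge $R$, let $\N(R)$ be the set of all faces of the blocks containing $R$. Theorem~\ref{nibble} gives matchings of $\mathcal B_1$ and $\mathcal B_2$ that together cover all but $o(n)$ usable faces of each $\N(R)$. Let $H_1$ consist of $H_0$ and the $k$-sets giving these matchings. Call a face \emph{used} if it is covered by the matchings, and \emph{loose} if it is neither open nor used. Each $\N(R)$ contains $O(n/\ell)$ loose faces. With Proposition~\ref{scaffold}(d), this gives (b).

\medskip\noindent\emph{Step 3: the components.}
The new strands involve only flags of faces of blocks. By Proposition~\ref{scaffold}(c), the components formed by the other flags are those of $H_0$. They are trees, and all their faces are loose.

A flag with a numerical label lies on one strand of a block and on at most one new rising strand. So these flags induce disjoint paths, along which the labels increase by one at each step. Every other strand of a block joins a flag of an open face to a flag labelled $+$, $-$ or $*$. The first end lies on no new strand, and the second on at most one. There are thus three possibilities for such a strand:
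\begin{itemize}
\item it is a component by itself;
\item it has label $*$ and hangs from a flag with a numerical label;
\item it has a sign, and is joined to a strand of the opposite sign to form a component which is a path with four flags.
\end{itemize}
Hence all links of $H_1$ are forests. We take the paths of the last kind as the tokens. The port of a token is its end in an open face of sign $+$.

The flags of a token lie in open or used faces, so not in loose ones. In a component with numerical labels, the flag with the least such label lies on no new rising strand, so its face is loose. If a strand of a block is a component by itself and has a non-numerical label, then the face of its labelled end is loose. This proves (c).

Finally, let $\M_1$ consist of the open faces $S$ of sign $+$, each marked by the set of $x$ for which $(S,x)$ is a port. Then $(H_1,\M_1)$ is a prepared pair. The marking of $S$ equals $\tau(S)$ unless the block of $S$ has a loose face. Each hinge lies in $O(n/\ell)$ such blocks, so (a) follows from the typicality of $\M_0$.
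\end{proof}

\subsection{Joining the ordinary components}

\begin{prop}\label{join}
If $\ell$ is large enough, there is a prepared pair $(H_2,\M_2)$ with $H_2\supseteq H_0$, such that $\M_2$ is $(\rho,O(\ell^{-1/2}))$-typical and every link of $H_2$ has exactly one ordinary component.
\end{prop}

\begin{proof}
Start with $(H,\M)=(H_1,\M_1)$. Choose in each ordinary component a flag of a loose face as its \emph{representative}. Fix a linear order on $\Omega$.

Suppose that the link of $R$ has two ordinary components, with representatives $(R+x_1,x_1)$ and $(R+x_2,x_2)$. Choose a point $y$ such that $(R+y,\emptyset)\in\M$ and
\begin{equation}\label{req}
\bigl(R-r+x_i+y,\ \{x_i,y\}\cup\{r'\in R:r'<r\}\bigr)\in\M
\end{equation}
for $i=1,2$ and all $r\in R$. This is a request of length $2k-3$. The flag $(R+y,y)$ lies in an ordinary component. Choose $i$ so that this component does not contain $(R+x_i,x_i)$, and add $e=R+x_i+y$ to $H$.

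The strand of $e$ in the link of $R$ joins two different ordinary components. Every other strand of $e$ joins a port to an ordinary component. Indeed, for $u\in\{x_i,y\}$ and $r\in R$, the flag $(e-r,u)$ is a port, while $(e-u,r)$ belongs to the face $R+y$ or to the loose face $R+x_i$. For $r'<r$ in $R$, the flag $(e-r,r')$ is a port and $(e-r',r)$ is unmarked. So the links remain forests.

The tokens attached in this way become parts of ordinary components. Their ports are exactly the marked flags of the $k-2$ faces $e-r$, which we remove from $\M$. The pair is still prepared. The two components joined in the link of $R$ keep the representative of the component of $(R+y,y)$, and we say that the face $R+x_i$ is \emph{spent} at this step.

Each step reduces the number of ordinary components by one. We must check that $y$ can always be chosen. A discarded representative is never used again, so each loose face is spent at most $k-1$ times. Hence the spent face contains a given hinge at $O(n/\ell)$ steps, and a given $(k-3)$-set at $O(n^2/\ell)$ steps. We forbid a point $y$ if, for some $(k-3)$-subset $I$ of $R+x_1$ or $R+x_2$, it has already been chosen at $n/\sqrt\ell$ or more steps whose spent face contains $I$. This forbids $O(n/\sqrt\ell)$ points.

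If a removed face contains a hinge $R'$, then either $R'$ lies in the face spent at that step, or $R'=I+y$, where $I$ lies in the spent face and $y$ is the chosen point. So each hinge lies in $O(n/\sqrt\ell)$ removed faces, and $\M$ stays $(\rho,O(\ell^{-1/2}))$-typical throughout. For large $\ell$, the request is therefore met by more points than are forbidden.

At the end each link has at most one ordinary component. It has at least one, since $(R+y,\emptyset)\in\M$ for some $y$.
\end{proof}

\subsection{Attaching the tokens}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $(H_2,\M_2)$ from Proposition~\ref{join}, and let $t(R)$ be the number of tokens in the link of $R$. This link is a forest with $n-k+2$ vertices and $t(R)+1$ components, so $d_{H_2}(R)=n-k+1-t(R)$.

For each hinge $R$, we perform the following operation $d_z(R)-(n-k+1)$ times: replace some member $(R+y,\emptyset)$ of $\M_2$ by $(R+y,\{y\})$. We forbid $y$ if, for some $(k-3)$-subset $I$ of $R$, it has already been chosen $\sqrt n$ times for hinges containing $I$. There are $O(n)$ operations for hinges containing a given $I$, so only $O(\sqrt n)$ points are forbidden, and each hinge lies in $O(\sqrt n)$ altered faces. Thus the operations can be carried out. The resulting set $\M$ is $(\rho,O(\ell^{-1/2}))$-typical. Every port is marked, every unmarked flag of a member of $\M$ lies in the ordinary component of its link, and
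\begin{equation}\label{count}
\text{the link of $R$ contains exactly $d_z(R)-d_{H_2}(R)$ marked flags.}
\end{equation}

A tournament on a $k$-set $e$ determines $k$ marked faces
\[
\bigl(e-y,\ \{x:x\to y\}\bigr),\qquad y\in e .
\]
Each strand of $e$ then has exactly one marked end. Let $\mathcal A$ consist of the templates given by all tournaments on $\{1,\ldots,k\}$, together with a \emph{blank} template, which is a single face with empty marking. We check the hypotheses of Theorem~\ref{keevash}.

\medskip\noindent(a) Work in the free abelian group on the marked faces, modulo the copies of templates. Write $[S,\tau]$ for the class of $(S,\tau)$. The blank template gives $[S,\emptyset]=0$. Let $R$ be a hinge, let $x,y\notin R$ be distinct, and let $\sigma,\sigma'\subseteq R$. Take a tournament on $R+x+y$ in which $y$ and $x$ have in-neighbourhoods $\sigma$ and $\sigma'$ in $R$. Reversing the arc between $x$ and $y$ shows that
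\[
[R+x,\sigma+x]-[R+x,\sigma]=[R+y,\sigma'+y]-[R+y,\sigma'].
\]
So this difference depends only on $R$; call it $g_R$. It follows that $[S,\tau]=\sum_{x\in\tau}g_{S-x}$. Any tournament on a $k$-set $e$ now gives $\sum_{R\subset e}g_R=0$. By \eqref{count}, the class of $\M$ is
\[
\sum_R\bigl(d_z(R)-d_{H_2}(R)\bigr)g_R=\sum_e\bigl(z(e)-H_2(e)\bigr)\sum_{R\subset e}g_R=0,
\]
where $H_2(e)$ is the multiplicity of $e$ in $H_2$.

\medskip\noindent(b) Put $\kappa=2^{-\binom{k-1}2}\rho^{1-k}$. A tournament has at most one source, and a source corresponds to a face with empty marking. Give each tournament whose marked faces lie in $\M$ weight $\kappa/(2n)$ if it has a source, and $\kappa/n$ otherwise. Give each blank copy in $\M$ weight $1/2$. Share each weight equally among the pairs $(A,\phi)$ that produce it. There are $k!$ such pairs for a tournament and $(k-1)!\,(n-k+1)$ for a blank copy. So all weights lie in $[\omega/n,1/(\omega n)]$ for some $\omega>0$ depending only on $k$.

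Let $(S,\tau)\in\M$. A tournament using it is specified by a point $y\notin S$ and one of the $2^{\binom{k-1}2}$ tournaments on $S$; the in-neighbourhood of $y$ must be $\tau$. For each tournament on $S$, the condition on $y$ is a request of length $k-1$. It is met by $(\rho^{k-1}+O(\ell^{-1/2}))n$ points, or by twice this number if the whole tournament has a source in $S$. In the latter case the weight is halved. So the tournaments give $(S,\tau)$ total weight $1+O(\ell^{-1/2})$ if $\tau\ne\emptyset$. If $\tau=\emptyset$, then $y$ is the source, the tournaments give $1/2+O(\ell^{-1/2})$, and the blank copy supplies the other half.

\medskip\noindent(c) By typicality, this holds if $\omega\le\rho^h/2$ and $\ell$ is large.

\medskip
We first choose $\omega$ in terms of $k$, then take $c$ from Theorem~\ref{keevash}, and then choose $\ell$ so large that the errors in (b) are less than $c$. For large $n$, the set $\M$ is a disjoint union of tournaments and blank copies. Let $H$ be obtained from $H_2$ by adding the $k$-sets that carry these tournaments.

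Each marked flag lies on exactly one new strand, and each new strand has one marked end. So $d_H=d_z$ by \eqref{count}. The other end of each new strand lies in the ordinary component. Since every port is marked, all links of $H$ are connected. As $H\supseteq H_0$, Propositions~\ref{links} and~\ref{scaffold}(b) show that $H$ has $k$-ut.
\end{proof}

\section{Smallest families and regular semigroups}\label{s4}

We use the theorem of Graver and Jurkat \cite{gj} and Wilson \cite{wi}: for $n\ge2k-2$, an integer function $d$ on hinges equals $d_z$ for some integer function $z$ on $k$-sets if and only if it satisfies \eqref{cong}.

\begin{proof}[Proof of Theorem~\ref{general}]
If $H$ has $k$-ut, then $d_H$ satisfies the stated conditions and has sum $\binom k2|H|$. Conversely, let $d$ attain the minimum. Subtracting $k!$ from one value of $d$ preserves \eqref{cong}, so $d(R)<n-k+1+k!$ for all $R$. Write $d=d_z$. Theorem~\ref{main} gives a family $H$ with $k$-ut and $\binom k2|H|=\sum_Rd(R)$.

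For the last assertion, let $Q$ be the group of integer functions on hinges, modulo those satisfying \eqref{cong}. There are $O(n^{k-3})$ congruences, so $\log|Q|=O(n^{k-3})$, and the exponent of $Q$ divides $k!$. The indicator functions of the hinges generate $Q$, and a minimal generating subset of them has at most $\log_2|Q|$ elements. So there is a non-negative function $\varepsilon$, with sum at most $k!\log_2|Q|$, such that $n-k+1+\varepsilon$ satisfies \eqref{cong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
By Theorem~\ref{general}, equality holds in \eqref{lower} if and only if the constant function $n-k+1$ satisfies \eqref{cong}. This is condition (b), since
\[
(n-k+1)\binom{n-i}{k-2-i}=\binom{k-i}2\cdot\frac{2}{n-k+2}\binom{n-i}{k-i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Put $D=(n-1)(n-3)$ and $s=\lceil n\lceil D/3\rceil/4\rceil$. In a family with $4$-ut, each pair lies in at least $n-3$ members, so each point lies in at least $\lceil D/3\rceil$. Hence $f(n,4)\ge s$.

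Let $a=3\lceil D/3\rceil-D$ and $j=4s-n\lceil D/3\rceil$. Then $a\in\{0,1\}$ and $0\le j\le3$, and $na+3j=12s-nD$ is even. There is a loopless multigraph $\varepsilon$ on $\Omega$ with $j$ vertices of degree $a+3$ and all others of degree $a$. Indeed, if $a=1$, take $j$ disjoint stars with four edges and a perfect matching on the remaining points. If $a=0$, then $j\in\{0,2\}$, and we take no edges or one triple edge.

The function $d=n-3+\varepsilon$ has sum $D+a$ or $D+a+3$ over the pairs containing any point, and total sum $6s$. So it satisfies \eqref{cong}, and Theorem~\ref{general} gives $f(n,4)\le s$.
\end{proof}

Finally we return to semigroups. Let $T_n$ be the monoid of all maps on $\Omega$, acting on the right. A semigroup is \emph{regular} if, for each element $t$, it contains an element $t'$ with $tt't=t$. The next observation shows that Theorems~\ref{exact}--\ref{four} also solve an extremal problem for such semigroups.

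\begin{prop}
Among the regular subsemigroups of $T_n$ in which every $k$-partition occurs as a kernel, the least possible number of images of maps of rank $k$ is $f(n,k)$.
\end{prop}

\begin{proof}
If $tt't=t$, then $tt'$ is an idempotent with the same kernel as $t$, and its image is a transversal for that kernel. So the images of size $k$ in such a semigroup form a family with $k$-ut.

Conversely, let $H$ have $k$-ut. The maps whose image lies in $H$ or has fewer than $k$ points form a semigroup, in which every $k$-partition occurs as a kernel. Given $t$ in it, choose a transversal $A$ for the kernel of $t$, with $A\in H$ if $t$ has rank $k$. Let $t'$ be a map with image $A$ sending $at$ to $a$ for each $a\in A$. Then $t'$ lies in the semigroup and $tt't=t$.
\end{proof}

\section{Problems}\label{s5}

Theorem~\ref{general} leaves an arithmetical question.

\begin{problem}
Find a closed formula for the minimum in Theorem~\ref{general} when $k\ge5$.
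\end{problem}

The formula for $k=3$ holds without a restriction to large $n$, while our proof gives no useful threshold.

\begin{problem}
Find all $n$ for which the formula of Theorem~\ref{four} holds.
\end{problem}

In a family attaining \eqref{lower}, every link is a tree. The trees that we construct have many leaves.

\begin{problem}
Under the hypotheses of Theorem~\ref{exact}(b), is there a family with $k$-ut in which every link is a Hamiltonian path?
\end{problem}

The last problem concerns the ordered property of \cite{abc}. Suppose that a set of $k$-tuples contains a member of $P_1\times\cdots\times P_k$ for every ordered $k$-partition $(P_1,\ldots,P_k)$. Taking the first $k-1$ parts to be singletons shows that it has at least $n(n-1)\cdots(n-k+2)$ members.

\begin{problem}
For which $n$ and $k$ is this bound attained?
\end{problem}

\end{document}
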